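# Constraint Satisfaction over Finitely Bounded Homogeneous Structures with Addition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dichotomy conjecture of Bodirsky and Pinsker concerns constraint satisfaction problems (CSPs) for reducts of finitely bounded homogeneous relational structures. We show that it becomes false when the signature may contain a single binary function symbol, namely the addition of a vector space over the two-element field. Among the resulting templates there is one whose polymorphisms satisfy non-trivial height 1 identities and whose CSP is NEXP-complete. If P ≠ NP, there is also one whose CSP is neither in P nor NP-hard. Both results follow from an exact description of the free amalgamation classes that can be presented by a finitely bounded homogeneous expansion of this vector space: they are the classes that can be recognised in nondeterministic time $2^{O(n)}$.

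## 1. Introduction

Many computational problems ask whether variables can be given values that meet a list of local conditions. Much research has gone into finding large families of such problems in which the easy ones can be separated from the hard ones by a structural criterion.

Let $\Delta$ be a structure with a finite relational signature. The *constraint satisfaction problem* $\mathrm{CSP}(\Delta)$ asks whether a given finite structure has a homomorphism to $\Delta$, and $\Delta$ is called its *template*. For finite templates the problem is in P or NP-complete [9, 22]. For infinite templates, every decision problem occurs up to polynomial-time Turing equivalence [4].

Two finiteness conditions are used to bring infinite templates closer to finite ones. The first is *homogeneity*: every isomorphism between finitely generated substructures extends to an automorphism. In a finite relational signature it implies $\omega$-categoricity, and this makes the universal-algebraic approach available. On its own it gives no dichotomy. Bodirsky and Grohe [4] found homogeneous digraphs whose CSP is coNP-intermediate if P ≠ NP. Gillibert, Jonušas, Kompatscher, Mottet and Pinsker [11] found $\omega$-categorical templates of arbitrarily high complexity whose polymorphisms satisfy non-trivial identities. Recent work has added $\omega$-categorical CSPs at all levels of the polynomial hierarchy [13] and undecidable CSPs with stable $\omega$-categorical templates [3].

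The second condition is *finite boundedness*: the finitely generated substructures are the finite models of one universal sentence. It is meant to exclude constructions like those in [4, 11], which hide a hard problem in an infinite list of forbidden substructures. Bodirsky and Pinsker conjectured that if $\Delta$ is a first-order reduct of a finitely bounded homogeneous relational structure, then either $\Delta$ pp-constructs the triangle $K_3$ and its CSP is NP-complete, or its CSP is in P (see [8, 21]).

Both conditions also make sense in the presence of function symbols. For example, let $\mathbb V$ be the countably infinite vector space over the two-element field, with its addition. It is homogeneous, finitely bounded and $\omega$-categorical, and it is the natural template for systems of linear equations and disequalities. Another example is the atomless Boolean algebra, whose reducts are the templates for set constraints [5]. It is therefore natural to ask whether the conjecture extends to such structures. Our main result says that it does not, even for expansions of $\mathbb V$ by finitely many relations. We call these *relational expansions* of $\mathbb V$.

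**Theorem 1.** *For each item below there is a finitely bounded homogeneous relational expansion of $\mathbb V$ with a relational reduct $\Delta$ that does not pp-construct $K_3$ and has the stated property.*

- *$\mathrm{CSP}(\Delta)$ is NEXP-complete.*
- *$\mathrm{CSP}(\Delta)$ is in coNP, and if P ≠ NP it is neither in P nor NP-hard under polynomial-time Turing reductions.*
- *A given language $L\in\mathrm{NEXP}$ has a polynomial-time many-one reduction to $\mathrm{CSP}(\Delta)$, and $\mathrm{CSP}(\Delta)\in\mathrm{coNP}^L$.*

Since NP ≠ NEXP, the first item refutes the extended conjecture without any complexity assumption. The second shows that it cannot be saved by replacing "NP-complete" with "NP-hard" and choosing another algebraic criterion. The third gives PSPACE-complete and EXP-complete examples. Bounds of this form were obtained for $\omega$-categorical templates in [11]; the new feature here is finite boundedness.

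We do not settle the conjecture for relational signatures. Section 7 shows that our hard problems lie outside its scope.

The proof of Theorem 1 goes through a statement that does not mention CSPs. Suppose that the signature of $\Gamma$ contains a relational signature $\tau$ and a further unary symbol $P$, and that all $\tau$-relations of $\Gamma$ have their entries in $P$. We say that $\Gamma$ *presents* the class of finite $\tau$-structures that embed into the $\tau$-structure induced on $P$.

**Theorem 2.** *Let $\mathcal C$ be a free amalgamation class in a finite relational signature. The following are equivalent.*

- *$\mathcal C$ is presented by a finitely bounded homogeneous relational expansion of $\mathbb V$.*
- *Membership in $\mathcal C$ can be recognised in nondeterministic time $2^{O(n)}$, where $n$ is the number of elements of the input.*

The idea is to use the sum $s$ of a set $K$ of pairwise adjacent points as a name for $K$. The span of $K$ has $2^{|K|}$ elements, and relations with the parameter $s$ record on it a certificate that $K$ induces a member of $\mathcal C$. In a homogeneous structure, however, one vector has to name many different sets, whose certificates contradict each other. We therefore impose each axiom only on tuples that form a clique in an auxiliary graph. Amalgamation creates no new cliques, so the conflicting certificates are never compared.

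## 2. Preliminaries

All signatures are finite, and all relation symbols have positive arity. The *age* of a structure is the class of finitely generated structures that embed into it. We treat the zero vector as a constant; this is only a convenience, since $0=x+x$. The substructures of a relational expansion of $\mathbb V$ are its subspaces with the induced relations.

We use Fraïssé's theorem in the following form [15, Section 7.1]. Let $\mathcal K$ be a non-empty class of finite structures that is closed under isomorphisms and substructures and has the joint embedding and amalgamation properties. Suppose that for each $n$ the $n$-generated members of $\mathcal K$ have bounded size. Then $\mathcal K$ is the age of a countable homogeneous structure, and this structure is $\omega$-categorical.

Reducts of $\omega$-categorical structures are $\omega$-categorical. By König's lemma, a countable relational structure has a homomorphism to an $\omega$-categorical structure as soon as all its finite substructures have one.

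Two elements of a relational structure are *adjacent* if they are equal or occur together in a tuple of some relation. The structure is *irreducible* if any two of its elements are adjacent. The *free amalgam* of two relational structures that agree on their intersection is their union, with no further tuples. A *free amalgamation class* is a class of finite relational structures that contains the empty structure and is closed under isomorphisms, substructures and free amalgams.

**Lemma 3.** *A finite structure belongs to a free amalgamation class if and only if all its irreducible substructures do.*

*Proof.* If $x$ and $y$ are not adjacent in $X$, then $X$ is the free amalgam of $X\setminus\{x\}$ and $X\setminus\{y\}$. The statement follows by induction on $|X|$. ∎

A *polymorphism* of $\Delta$ is a homomorphism from a finite power of $\Delta$ to $\Delta$. An identity has *height 1* if each side consists of one function symbol applied to variables. We need only one fact about pp-constructions, due to Barto, Opršal and Pinsker [1]: if $\Delta$ pp-constructs $K_3$, then every finite system of height 1 identities that is satisfied by polymorphisms of $\Delta$ is also satisfied by projections on a set with at least two elements.

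A *successor structure* is a finite relational structure together with the successor relation $\mathrm{succ}$ of a linear order on its domain and with constants $\min$ and $\max$ for the two ends. The next lemma is a well-known form of Fagin's theorem.

**Lemma 4.** *Let $\mathcal P$ be an isomorphism-closed class of successor structures in NP. Then there are new relation symbols $T_1,\dots,T_m$ and a quantifier-free formula $\psi$ such that a successor structure is in $\mathcal P$ if and only if it has an expansion by $T_1,\dots,T_m$ that satisfies $\forall\bar u\,\psi(\bar u)$.*

*Proof.* By Fagin's theorem [10], $\mathcal P$ is defined by an existential second-order sentence. In Skolem normal form its first-order part is $\forall\bar x\,\exists\bar y\,\varphi(\bar x,\bar y)$, with $\varphi$ quantifier-free.

The first tuple, the last tuple and the successor relation of the lexicographic order on tuples $\bar y$ have quantifier-free definitions. Introduce a relation $W(\bar x,\bar y)$ and require the following for all $\bar x$.

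- $W(\bar x,\bar y)$ holds for the last tuple $\bar y$.
- If $W(\bar x,\bar y)$ holds for the first tuple $\bar y$, then so does $\varphi(\bar x,\bar y)$.
- If $\bar z$ is the successor of $\bar y$ and $W(\bar x,\bar z)$ holds, then $\varphi(\bar x,\bar z)$ or $W(\bar x,\bar y)$ holds.

These conditions are universal. They can be met exactly when every $\bar x$ has a witness $\bar y$. ∎

## 3. Amalgamation

In this section we show that a universal sentence always yields a homogeneous structure, provided that it is imposed on cliques only. This way of restricting quantifiers is familiar from the clique-guarded fragment of first-order logic [12].

Let $\sigma$ consist of $+$, $0$, a binary relation symbol $E$, and finitely many other relation symbols. A subset $C$ of a $\sigma$-structure is a *clique* if $E(u,v)$ holds for all $u,v\in C$, including the case $u=v$. Let $O$ be the $\sigma$-structure on $\{0\}$ in which $E(0,0)$ holds and all other relations are empty.

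**Definition 5.** Let $\theta=\forall\bar x\,\theta_0(\bar x)$ be a $\sigma$-sentence, where $\theta_0$ is quantifier-free. Then $\mathcal K(\theta)$ is the class of finite $\sigma$-structures with the following properties.

- (K1) The structure is a vector space over the two-element field.
- (K2) The substructure on $\{0\}$ is $O$.
- (K3) The entries of every tuple in every relation, including $E$, form a clique.
- (K4) If $\{u,v,w\}$ is a clique, then $E(u+v,w)$.
- (K5) $\theta_0(\bar a)$ holds for every tuple $\bar a$ whose entries form a clique.

**Theorem 6.** *If $O$ satisfies $\theta$, then $\mathcal K(\theta)$ is the age of a finitely bounded homogeneous relational expansion of $\mathbb V$. This expansion is $\omega$-categorical.*

Before the proof we record how (K4) and (K5) will be used.

**Lemma 7.** *Let $C$ be a clique in a member of $\mathcal K(\theta)$. Then the span of $C$ is a clique, and the substructure on it satisfies $\theta$.*

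*Proof.* For empty $C$ the span is a clique by (K2). Otherwise let $C'$ be a maximal clique containing $C$, and let $u,v\in C'$. By (K4) we have $E(u+v,w)$ for all $w\in C'$. By (K3) we also have $E(w,u+v)$ and $E(u+v,u+v)$. Maximality gives $u+v\in C'$. So $C'$ is a subspace, and it contains the span of $C$. The last assertion follows from (K5). ∎

*Proof of Theorem 6.* Conditions (K1)–(K5) can be written as one universal sentence. In particular, $\mathcal K(\theta)$ is closed under substructures. An $n$-generated member has at most $2^n$ elements. There are members of every finite dimension: take a vector space in which $E(0,0)$ is the only tuple of any relation.

For amalgamation, let $B_1,B_2\in\mathcal K(\theta)$ have a common substructure $A$. Write $B_i=A\oplus C_i$ as vector spaces, and put
$$B=A\oplus C_1\oplus C_2 .$$
Let each relation of $B$ be the union of the corresponding relations of $B_1$ and $B_2$. Since $B_1\cap B_2=A$, both $B_1$ and $B_2$ are substructures of $B$. Conditions (K1)–(K3) clearly hold in $B$.

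Every clique of $B$ is contained in $B_1$ or in $B_2$. Indeed, an element outside $B_1\cup B_2$ occurs in no pair of $E$, and no pair of $E$ joins $B_1\setminus A$ to $B_2\setminus A$. An instance of (K4) or (K5) only concerns the substructure generated by a clique. It therefore holds in $B$ because it holds in $B_1$ or in $B_2$. Hence $B\in\mathcal K(\theta)$.

Joint embedding is the special case $A=O$. The statement now follows from Fraïssé's theorem. ∎

## 4. Certificates on Spans

In this section we prove Theorem 2. Fix a free amalgamation class $\mathcal C$ of $\tau$-structures that can be recognised in nondeterministic time $2^{O(n)}$. For a structure $B$ whose signature contains $\tau\cup\{P\}$, write $B_P$ for the $\tau$-structure induced on $P$.

Let $\mathcal P$ be the class of successor structures $D$ over $\tau\cup\{P\}$ such that $2^{|P|}\le|D|$ and $D_P\in\mathcal C$. This class is in NP. Let $T_1,\dots,T_m$ and $\psi(u_1,\dots,u_k)$ be given by Lemma 4.

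The signature $\sigma$ consists of

- $+$, $0$, $E$, $P$ and the symbols of $\tau$;
- binary symbols $<$, $N$, $M$ and a ternary symbol $S$;
- symbols $T_1',\dots,T_m'$, where the arity of $T_i'$ exceeds that of $T_i$ by one.

The intended meaning is as follows. Suppose that $s$ is the sum of a set $K\subseteq P$. Then $N(s,x)$ says that the point $x$ lies above all points of $K$, and $M(s,u)$ says that $u$ is in the span of $K$. The relation $S(s,\cdot,\cdot)$ counts through this span in binary, from $0$ to $s$.

Let $\psi^s$ be obtained from $\psi$ by replacing $\mathrm{succ}(u,v)$ with $S(s,u,v)$, the constant $\min$ with $0$, the constant $\max$ with $s$, and $T_i(\bar u)$ with $T_i'(s,\bar u)$. Let $\theta$ be the universal closure of the conjunction of the following conditions.

1. $\neg P(0)$, all $\tau$-relations and $<$ have their entries in $P$, and $<$ is a strict linear order on $P$.
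2. $P(x)\to N(0,x)$.
3. $N(s,x)\wedge x<y\to N(s+x,y)$.
4. $N(s,x)\wedge x<y\to\neg P(s+x+y)$.
5. $N(s,x)\to S(s+x,s,x)$.
6. $N(s,x)\wedge S(s,u,v)\to S(s+x,u,v)\wedge S(s+x,u+x,v+x)$.
7. $\neg S(s,s,v)$, and $S(s,u,v)\wedge S(s,u,w)\to v=w$.
8. $S(s,u,v)\to M(s,u)\wedge M(s,v)$.
9. $M(s,u_1)\wedge\dots\wedge M(s,u_k)\to\psi^s(u_1,\dots,u_k)$.

The structure $O$ satisfies $\theta$, so Theorem 6 applies. In a member of $\mathcal K(\theta)$ the points of $P$ need not be linearly independent, and $<$ need not be a linear order. The next proof shows that both hold within each clique.

**Lemma 8.** *If $B\in\mathcal K(\theta)$, then $B_P\in\mathcal C$.*

*Proof.* By Lemma 3 it suffices to consider a non-empty irreducible substructure of $B_P$. Its domain $K$ is a clique by (K3). By Lemma 7, the substructure on the span $W$ of $K$ satisfies $\theta$. We work in this substructure.

Enumerate $K$ as $x_1<\dots<x_n$. For $I\subseteq[n]=\{1,\dots,n\}$ put $x_I=\sum_{i\in I}x_i$. By conditions 2 and 3 and induction on $|I|$,
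$$N(x_I,x_j)\quad\text{whenever } j>i \text{ for all } i\in I. \tag{$*$}$$
Applying condition 4 to the two largest elements of $I$, we obtain $x_I\notin P$ whenever $|I|\ge2$. As $0\notin P$, it follows that $P\cap W=K$.

The set $K$ is linearly independent. Suppose that $x_I=0$ for some non-empty $I$. The $x_i$ are distinct and non-zero, so $|I|\ge3$. For $i\in I$ we then have $x_{I\setminus\{i\}}=x_i\in P$, which contradicts the previous paragraph.

Order the subsets $I$ of $[n]$ by the value of $\sum_{i\in I}2^i$, and write $I^+$ for the successor of $I$. We claim that for $0\le j\le n$,
$$S(x_{[j]},x_I,x_{I^+})\quad\text{for all } I\subsetneq[j].$$
For $j=0$ there is nothing to prove. In the step from $j$ to $j+1$ we have $N(x_{[j]},x_{j+1})$ by $(*)$. Condition 5 gives the claim for $I=[j]$. Every other proper subset of $[j+1]$ has the form $J$ or $J\cup\{j+1\}$ with $J\subsetneq[j]$, and for these the claim follows from condition 6.

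Put $s=x_{[n]}$. By the claim, $S(s,\cdot,\cdot)$ contains the successor relation of a linear order on $W$ with first element $0$ and last element $s$. By condition 7 it contains no other pair from $W$. Thus $W$, with this relation and with $P$ and the $\tau$-relations, is a successor structure $D$.

By condition 8 we have $M(s,u)$ for all $u\in W$. So by condition 9 the relations $T_i'(s,\cdot)$ expand $D$ to a model of $\forall\bar u\,\psi$. Hence $D\in\mathcal P$. Therefore $D_P$, which is the substructure of $B_P$ on $K$, belongs to $\mathcal C$. ∎

**Lemma 9.** *For every $X\in\mathcal C$ there is $B\in\mathcal K(\theta)$ with $B_P\cong X$.*

*Proof.* Fix a linear order on $X$. Call a subset of $X$ *complete* if its elements are pairwise adjacent in $X$. The domain of $B$ is the power set of $X$, with symmetric difference as addition. Order the subsets of $X$ by letting $u$ precede $v$ if the largest element of $u+v$ lies in $v$.

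Let $P$ consist of the singletons, and copy the $\tau$-relations of $X$ to them. For a non-empty complete set $s$, let $D_s$ be the successor structure on the subsets of $s$, with the order just defined and with the induced relations from $\tau\cup\{P\}$. Since $\mathcal C$ is closed under substructures, $D_s\in\mathcal P$. Choose relations $T_1^s,\dots,T_m^s$ that expand $D_s$ to a model of $\forall\bar u\,\psi$. The choices for different sets $s$ are independent of each other.

The remaining relations of $B$ are defined as follows.

- $E(u,v)$ holds if $u\cup v$ is complete.
- $\{a\}<\{b\}$ holds if $a$ and $b$ are adjacent and $a$ is smaller than $b$.
- $N(s,\{a\})$ holds if $s\cup\{a\}$ is complete and all elements of $s$ are smaller than $a$.
- $M(s,u)$ holds if $s$ is non-empty and complete and $u\subseteq s$.
- $S(s,u,v)$ holds if $s$ is non-empty and complete and $v$ is the successor of $u$ in $D_s$.
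- $T_i'(s,\bar u)$ holds if $s$ is non-empty and complete and $\bar u\in T_i^s$.

A family of subsets of $X$ is a clique of $B$ exactly when its union is complete. Conditions (K1)–(K4) follow at once.

For (K5), consider values for the variables whose union is complete. Conditions 1, 2, 7 and 8 hold by definition, and condition 9 holds by the choice of the $T_i^s$.

In conditions 3–6 we have $x=\{a\}$, where $a$ is larger than all elements of $s$. Hence $s+x=s\cup\{a\}$. If $y=\{b\}$ with $b$ larger than $a$, then $b$ is larger than all elements of $s+x$, and $s+x+y$ has at least two elements. This gives conditions 3 and 4.

Finally, $D_{s+x}$ first lists the subsets of $s$, ending with $s$. It then lists the same sets with $a$ added, in the same order and starting with $\{a\}$. This gives conditions 5 and 6. ∎

*Proof of Theorem 2.* Suppose that $\mathcal C$ can be recognised in nondeterministic time $2^{O(n)}$. Let $\Gamma$ be the structure with age $\mathcal K(\theta)$ given by Theorem 6. By (K3) and condition 1, its $\tau$-relations have their entries in $P$. By Lemmas 8 and 9, it presents $\mathcal C$.

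Conversely, let $\mathcal C$ be presented by a finitely bounded relational expansion $\Gamma$ of $\mathbb V$. An $n$-element structure is in $\mathcal C$ if and only if it embeds into $B_P$ for some $B$ in the age of $\Gamma$ with at most $2^n$ elements. One can guess $B$ and the embedding, and evaluate the universal sentence that defines the age, in time polynomial in $2^n$. ∎

The time bound is the one that Jones and Selman [16] found for spectra of first-order sentences. It arises here for the same reason, from structures of size $2^n$.

## 5. Polymorphisms

We now turn to CSPs. Call a class $\mathcal C$ *closed under inverse homomorphisms* if it contains every finite structure that has a homomorphism to a member of $\mathcal C$. The result of this section supplies the templates for Theorem 1.

**Theorem 10.** *Let $\mathcal C$ be a free amalgamation class of $\tau$-structures that has a non-empty member, is closed under inverse homomorphisms, and can be recognised in nondeterministic time $2^{O(n)}$. Then some finitely bounded homogeneous relational expansion of $\mathbb V$ has a $\tau$-reduct $\Delta$ such that*

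- *the yes-instances of $\mathrm{CSP}(\Delta)$ are exactly the members of $\mathcal C$;*
- *$\Delta$ does not pp-construct $K_3$.*

We use the identities that Bodirsky, Mottet, Olšák, Opršal, Pinsker and Willard [6] associate with a graph. Let $G$ be a finite connected triangle-free graph that is not 3-colourable, such as the Grötzsch graph, and orient each edge in one direction. Put
$$\alpha(x,y,z)=(x,y,x,z,y,z),\qquad \beta(x,y,z)=(y,x,z,x,z,y).$$
The system $\Sigma_G$ has a ternary symbol $f_v$ for each vertex $v$. For each edge $e=(u,v)$ it has a 6-ary symbol $g_e$ and the identities
$$f_u(x,y,z)=g_e(\alpha(x,y,z)),\qquad f_v(x,y,z)=g_e(\beta(x,y,z)).$$

The tuples $\alpha(x,y,z)$ and $\beta(x,y,z)$ have different variables in every position. So in a solution by projections, the coordinates chosen by the $f_v$ would form a 3-colouring of $G$. Hence projections do not satisfy $\Sigma_G$.

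**Lemma 11.** *Let $\Delta$ be a countable $\omega$-categorical relational structure such that the yes-instances of $\mathrm{CSP}(\Delta)$ form a free amalgamation class. Then $\Sigma_G$ is satisfied by polymorphisms of $\Delta$.*

*Proof.* The maps $\alpha$ and $\beta$ are embeddings of $\Delta^3$ into $\Delta^6$. Comparing coordinates shows that $\alpha(\bar a)=\beta(\bar b)$ only if $\bar a=\bar b$ and this triple is constant.

We define a structure $H$ with three kinds of elements:

- the elements of $\Delta$;
- pairs $(v,\bar a)$, where $v$ is a vertex of $G$ and $\bar a\in\Delta^3$ is not constant;
- pairs $(e,\bar b)$, where $e$ is an edge of $G$ and $\bar b\in\Delta^6$ lies outside the images of $\alpha$ and $\beta$.

For a vertex $v$, let $\iota_v\colon\Delta^3\to H$ send $(a,a,a)$ to $a$ and every other $\bar a$ to $(v,\bar a)$. For an edge $e=(u,v)$, let $\iota_e\colon\Delta^6\to H$ be the injection with $\iota_e\alpha=\iota_u$ and $\iota_e\beta=\iota_v$ that sends every remaining $\bar b$ to $(e,\bar b)$. Each relation of $H$ is the union of the images of the corresponding relation of $\Delta^6$ under the maps $\iota_e$.

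The images of $\iota_e$ and $\iota_{e'}$ for distinct edges meet in the image of $\iota_v$ if the edges share the vertex $v$, and in $\Delta$ otherwise. Both maps put the same structure on this intersection. Hence every $\iota_e$ is an embedding.

We claim that every set of pairwise adjacent elements of $H$ lies in the image of one $\iota_e$. If the set contains an element $(e,\bar b)$, this is clear, since that element lies in no other such image. Otherwise, the vertices $v$ that occur in its elements $(v,\bar a)$ are pairwise adjacent in $G$. As $G$ is triangle-free there are at most two of them, and some edge contains them all. This proves the claim.

Thus every finite irreducible substructure of $H$ embeds into $\Delta^6$, and so has a homomorphism to $\Delta$. By Lemma 3, every finite substructure of $H$ has a homomorphism to $\Delta$. Since $\Delta$ is $\omega$-categorical, there is a homomorphism $h\colon H\to\Delta$. The polymorphisms $f_v=h\iota_v$ and $g_e=h\iota_e$ satisfy $\Sigma_G$. ∎

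*Proof of Theorem 10.* Let $\Gamma$ present $\mathcal C$ as in Theorem 2, and let $\Delta$ be its $\tau$-reduct. Every member of $\mathcal C$ embeds into $\Delta$.

Conversely, a finite substructure of $\Delta$ consists of a member of $\mathcal C$ and of elements that occur in no tuple. It therefore has a homomorphism to a non-empty member of $\mathcal C$. So every finite structure with a homomorphism to $\Delta$ is in $\mathcal C$.

The second item follows from Lemma 11, because projections do not satisfy $\Sigma_G$. ∎

## 6. Complexity

In this section we prove Theorem 1 by choosing suitable classes $\mathcal C$. As in the constructions of Henson [14] and their uses in [4, 7], we forbid irreducible structures from an infinite antichain.

Let $\tau$ consist of binary symbols $\prec$ and $\mathrm{Next}$ and unary symbols $\mathrm{First}$, $\mathrm{Last}$, $U_0$, $U_1$. For a non-empty word $w=w_1\cdots w_n$ over $\{0,1\}$, let $F_w$ be the following $\tau$-structure on $[n]$. The relation $\prec$ is the usual strict order and $\mathrm{Next}$ is its successor relation. Moreover $\mathrm{First}=\{1\}$, $\mathrm{Last}=\{n\}$ and $U_b=\{i: w_i=b\}$.

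**Definition 12.** For $L\subseteq\{0,1\}^+$, let $\mathcal C_L$ be the class of finite $\tau$-structures $X$ such that

- there are no $a,b\in X$, equal or not, with $a\prec b$ and $b\prec a$;
- whenever $F_w$ has a homomorphism to $X$, the word $w$ is in $L$.

**Lemma 13.** *The class $\mathcal C_L$ is a free amalgamation class that has a non-empty member and is closed under inverse homomorphisms. The language $L$ reduces to $\mathcal C_L$ in polynomial time, and $\mathcal C_L\in\mathrm{coNP}^L$. If $L$ can be recognised in nondeterministic time $2^{O(n)}$, then so can $\mathcal C_L$.*

*Proof.* Closure under inverse homomorphisms is clear, and $\mathcal C_L$ contains every structure whose relations are empty. A violation of either condition in Definition 12 takes place on pairwise adjacent elements. In a free amalgam it therefore lies on one side. So $\mathcal C_L$ is closed under free amalgams.

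A homomorphism from $F_v$ to $F_w$ sends $1$ to $1$, hence $i$ to $i$, and it preserves the last position and the letters. So it exists only for $v=w$. Hence $F_w\in\mathcal C_L$ if and only if $w\in L$.

Let $X$ have $n$ elements and satisfy the first condition. Then every homomorphism from $F_w$ to $X$ is injective, and so $|w|\le n$. A violation of the second condition can thus be guessed, and verified with one query to $L$.

Moreover, each subset of $X$ has at most one enumeration $a_1,\dots,a_\ell$ with $a_i\prec a_j$ for all $i<j$, and it can be found in polynomial time. By trying all subsets and all words of length at most $n$, we can list in time $2^{O(n)}$ the words $w$ for which $F_w$ has a homomorphism to $X$. It remains to guess an accepting computation for each of them. ∎

The next lemma follows the application of Ladner's method [17] by Bodirsky and Grohe [4]. We include the proof because we need the time bound on $L$.

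**Lemma 14.** *There is a language $L\in\mathrm P$ such that, if P ≠ NP, the class $\mathcal C_L$ is neither in P nor NP-hard under polynomial-time Turing reductions.*

*Proof.* For a set $Z$ of positive integers, let $L(Z)$ consist of the words whose length is not in $Z$. If $Z$ is finite, then only finitely many structures are forbidden, and $\mathcal C_{L(Z)}$ is in P.

If $Z$ is cofinite, then $\mathcal C_{L(Z)}$ is coNP-hard. To see this, take a graph and a number $k$; by adding universal vertices and increasing $k$ accordingly, we may assume that $k\in Z$. Form a structure on the pairs $(i,v)$, where $i\in[k]$ and $v$ is a vertex, as follows.

- $(i,v)\prec(j,v')$ holds if $i<j$ and $vv'$ is an edge.
- $\mathrm{Next}((i,v),(j,v'))$ holds if $j=i+1$.
- $\mathrm{First}$ holds where $i=1$, and $\mathrm{Last}$ holds where $i=k$.
- $U_0$ holds everywhere and $U_1$ nowhere.

Then $F_w$ has a homomorphism to this structure if and only if $w=0^k$ and the graph has a $k$-clique.

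Enumerate the clocked polynomial-time machines as $A_0,A_1,\dots$ and the clocked polynomial-time oracle machines as $R_0,R_1,\dots$. We define a non-decreasing function $g$ with $g(1)=0$, and put $Z=\{n: g(n)\text{ is even}\}$ and $L=L(Z)$. Whether a structure with at most $n$ elements is in $\mathcal C_L$ depends only on $g(1),\dots,g(n)$.

To compute $g(n+1)$, run the first $n$ steps of an exhaustive search:

- if $g(n)=2i$, search for an input on which $A_i$ disagrees with $\mathcal C_L$;
- if $g(n)=2i+1$, search for an input on which $R_i$ with oracle $\mathcal C_L$ disagrees with SAT.

Only structures with at most $n$ elements are examined in $n$ steps, so this is well defined. Put $g(n+1)=g(n)+1$ if the search succeeds, and $g(n+1)=g(n)$ otherwise. Then $g(n)$ can be computed in time polynomial in $n$, and so $L\in\mathrm P$.

If $g$ is eventually equal to $2i$, then $Z$ is cofinite and $A_i$ decides a coNP-hard problem. If $g$ is eventually equal to $2i+1$, then $Z$ is finite and $R_i$ decides SAT with an oracle in P. Both cases give P = NP. So if P ≠ NP, then $g$ is unbounded, and every $A_i$ and every $R_i$ fails. ∎

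*Proof of Theorem 1.* By Lemma 13, Theorem 10 applies to $\mathcal C_L$ whenever $L$ can be recognised in nondeterministic time $2^{O(n)}$. It gives a template $\Delta$ of the required form that does not pp-construct $K_3$ and whose CSP is $\mathcal C_L$.

For the third item, pad the given language $L\in\mathrm{NEXP}$ polynomially to a language $L'$ that meets this time bound. Then $L$ has a many-one reduction to $L'$, and $L'\in\mathrm P^L$. Lemma 13 gives both bounds for $\mathcal C_{L'}$.

For the first item, do the same with a NEXP-complete language. Then $\mathcal C_{L'}$ is NEXP-hard, and it is in NEXP by the last assertion of Lemma 13.

For the second item, take the language $L$ from Lemma 14. Since $L\in\mathrm P$, the class $\mathcal C_L$ is in coNP. ∎

## 7. Concluding Remarks

Barto and Pinsker [2] proved that an $\omega$-categorical model-complete core either pp-interprets $K_3$ with parameters or has a pseudo-Siggers polymorphism. The model-complete cores of the templates in Theorem 1 therefore have such a polymorphism. So this formulation of the tractability criterion also fails in the presence of addition.

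The function symbol cannot be removed from our construction. This follows from a standard Ramsey argument, of the kind used in [18]. We use the theorem of Nešetřil and Rödl [19, 20] that the linearly ordered members of a free amalgamation class form a Ramsey class.

**Proposition 15.** *Let $\Delta$ be a first-order reduct of a finitely bounded homogeneous relational structure $\Gamma$. Suppose that the yes-instances of $\mathrm{CSP}(\Delta)$ form a free amalgamation class $\mathcal C$. Then $\mathcal C$ is defined by finitely many forbidden substructures, and in particular it is in P.*

*Proof.* Choose $b\ge3$ larger than all arities of $\Gamma$ and $\Delta$, and at least as large as the number of variables of a universal sentence that defines the age of $\Gamma$. Let $X$ be a finite structure whose substructures with at most $b$ elements are in $\mathcal C$. We show that $X\in\mathcal C$.

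Order $X$ linearly, and let $Y\in\mathcal C$ be an ordered disjoint union of these ordered substructures. By repeated use of the Ramsey property there is an ordered $Y'\in\mathcal C$ with the following property. Whenever its substructures with at most $b$ elements are coloured by atomic types of $\Gamma$, there is a copy of $Y$ on which the colour depends only on the ordered isomorphism type. Take a homomorphism from $Y'$ to $\Delta$, and colour each such substructure by the atomic type of the image of its increasing enumeration.

The resulting copy of $Y$ assigns an atomic type of $\Gamma$ to each subset of $X$ with at most $b$ elements, and these types agree on intersections. They define an equivalence relation on $X$ and a structure on its classes. This structure satisfies the universal sentence, so it embeds into $\Gamma$. The relations of $\Delta$ have quantifier-free definitions in $\Gamma$, and hence we obtain a homomorphism from $X$ to $\Delta$. ∎

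The intermediate problem in Theorem 1 lies in coNP, and we do not show that it lies in NP. It remains open whether a reduct of a finitely bounded homogeneous relational expansion of $\mathbb V$ can have an NP-intermediate CSP. We also do not know whether every decidable free amalgamation class is presented by a finitely bounded homogeneous $\omega$-categorical structure when further function symbols are allowed.
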